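\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qs}{{}^{*}\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
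\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Common zeros of linear recurrences]{Common zeros of linear
recurrences over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B37; Secondary 11G50, 11R06.}
\keywords{Linear recurrence, greatest common divisor, unlikely intersections.}

\begin{abstract}
We give a criterion for two linear recurrence sequences $(u_n)$ and $(v_m)$
over a function field of characteristic zero to have only finitely many
common zeros when $n$ and $m$ vary independently. The sequences may have any
order and need not be simple. This answers a question of Ostafe and
Shparlinski. For equal indices, we extend the theorem of Ailon and Rudnick
to coprime recurrences of any order, and we deduce that a squarefree
recurrence has finitely many multiple zeros.

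The proofs rest on a restriction on the algebraic relations satisfied by
high powers of a point of bounded height on a curve in a torus. These
relations are allowed to vary with the exponents.
\end{abstract}

\maketitle

\section{Introduction}

Take two sequences of polynomials $(u_n)$ and $(v_m)$ in $\C[t]$, each
defined by a linear recurrence. Can infinitely many complex numbers be zeros
both of some $u_n$ and of some $v_m$? Ostafe and Shparlinski asked for a
proof that, for simple recurrences and under suitable conditions, this does
not happen \cite[Question 2.6]{OS}. They gave one for recurrences of order
two.

We work in the following setting. Let $V$ be a normal projective variety of
positive dimension over an algebraically closed field $k$ of characteristic
zero, and let $K=k(V)$. A \emph{zero} of $f\in K^\times$ is a prime divisor
$\p$ of $V$ with $\ord_\p(f)>0$. Fix a finitely generated torsion-free group
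$\Gamma\subset K^\times$. By a \emph{recurrence} we mean a sequence
\[
u_n=a_1(n)\alpha_1^n+\cdots+a_q(n)\alpha_q^n,\qquad n\ge 0,
\]
with distinct \emph{roots} $\alpha_i\in\Gamma$ and nonzero polynomials
$a_i\in K[\nu]$. It is \emph{simple} if the $a_i$ have degree zero. Any
finite set of linear recurrence sequences takes this form after enlarging
$K$ and splitting the indices into arithmetic progressions. The recurrences
form a factorial ring $\cR\simeq K[\nu][\Gamma]$, and the words ``factor'',
``coprime'' and ``squarefree'' refer to this ring. The \emph{span} $S(u)$ is
the subspace of $(K^\times/k^\times)\otimes\Q$ generated by the quotients
$\alpha_i/\alpha_j$.

There is one evident source of common zeros. We say that $u$ and $v$ are
\emph{related} if, for some integers $a,b\ge1$ and $c,d\ge0$, the
recurrences $(u_{an+c})_n$ and $(v_{bn+d})_n$ are not coprime. Our main
result says that there is no other source, unless $u$ and $v$ have factors
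built from constants and the powers of one and the same function.

\begin{theorem}\label{two}
Let $u,v\in\cR$ be nonzero. Assume that there are no irreducible factors $F$
of $u$ and $G$ of $v$ with $S(F)=S(G)$ and $\dim S(F)\le1$. Then the
following conditions are equivalent:
\begin{enumerate}
\item only finitely many prime divisors are common zeros of $u_n$ and $v_m$
for some $n,m\ge0$ with $u_nv_m\ne0$;
\item $u$ and $v$ are not related.
\end{enumerate}
Both hold if $S(F)\ne S(G)$ for all irreducible factors $F$ of $u$ and $G$
of $v$.
\end{theorem}

\begin{example}
The recurrences $t^n+(1-t)^n+(1+t)^n-1$ and $t^m+(1-t)^m-1$ are irreducible,
with spans of dimension $3$ and $2$. Hence only finitely many $t\in\C$
satisfy
\[
t^n+(1-t)^n+(1+t)^n=t^m+(1-t)^m=1
\]
for some $n,m\ge2$. On the other hand, the assumption on the spans cannot be
dropped. The recurrences $u_n=t-n$ and $v_m=t-2^m$ are not related, and
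every power of $2$ is a common zero.
\end{example}

For equal indices, no assumption on the spans is needed.

\begin{theorem}\label{one}
Let $u,v\in\cR$ be nonzero and coprime. Then only finitely many prime
divisors are common zeros of $u_n$ and $v_n$ for some $n\ge0$ with
$u_nv_n\ne0$.
\end{theorem}

\begin{corollary}\label{gcd}
Let $V$ be the normalization of $\mathbb P^d$ in a finite extension of
$k(t_1,\dots,t_d)$. Let $u,v$ be nonzero coprime recurrences with terms in
$k[t_1,\dots,t_d]$. Assume that no prime divisor over $\mathbb A^d$ is a
zero of all the roots of $u$ and $v$. Then, up to constant factors, the
sequence $\gcd(u_n,v_n)$ is ultimately periodic. In particular, its nonzero
terms divide a fixed nonzero polynomial.
\end{corollary}

For $u_n=f^n-1$ and $v_n=g^n-1$ this is the theorem of Ailon and Rudnick
\cite{AR}. It was extended to other binomials, and to independent indices,
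in \cite{Os,OS}, by means of results on curves in tori such as Maurin's
theorem \cite{Mau}. For higher order, the general results that we know of
stop short of finiteness. The method of Corvaja and Zannier \cite{CZ},
developed by Guo, Sun and Wang \cite{GSW}, gives bounds of the form
$\varepsilon n$ for the degree of the gcd. Amoroso, Masser and Zannier
\cite{AMZ} bound the height of the zeros.

Since the height is under control, our task is to bound the degree over $\Q$
of a common zero. This is the purpose of Theorems~\ref{core}
and~\ref{powers}, which we state in \S~\ref{sec:powers} and prove in
\S~\ref{sec:core} and \S~\ref{sec:proofpowers}. The results above are
deduced in \S~\ref{sec:main}. In \S~\ref{sec:multiple} we apply
Theorem~\ref{one} to multiple zeros. The proofs give no explicit bounds.

\section{Algebraic relations between powers of a point on a curve}
\label{sec:powers}

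We fix an embedding $\Qb\subset\C$. We write $\h$ for the absolute
logarithmic Weil height, which for a polynomial or a linear form means the
projective height of its coefficients, and $\M$ for the Mahler measure. For
$t\in\Gm^r$, $a\in\Z^r$ and $n\in\Z$, we put $t^a=\prod_l t_l^{a_l}$ and
$t^n=(t_1^n,\dots,t_r^n)$.

The \emph{span} $S(P)\subset\Q^r$ of a nonzero Laurent polynomial in $r$
variables is the space generated by the differences of its exponents. The
span of a product is the sum of the spans. If $P$ is irreducible, then its
irreducible factors over an algebraically closed extension are conjugate, so
they all have span $S(P)$.

We shall use the Skolem--Mahler--Lech theorem in the following form. A
nonzero linear recurrence sequence in characteristic zero, in which no
quotient of two distinct roots is a root of unity, has finitely many
vanishing terms. We also need the height bound mentioned above.

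\begin{theorem}[\cite{AMZ}, Theorem 1.5]\label{AMZ}
Let $f_1,\dots,f_q$ be nonzero rational functions on a smooth projective
curve over $\Qb$, with some $f_i/f_j$ non-constant. Let $\h$ be a height on
the curve attached to a divisor of degree one. There is a constant $c$ with
the following property. If $n\ge c$, $b\in\mathbb P^{q-1}(\Qb)$, and $p$ is
an algebraic point with $\sum_i b_if_i(p)^n=0$ and no vanishing proper
subsum, then
\[
\h(p)\le q\,\h(b)/n+c .
\]
\end{theorem}

Our arguments concern sequences indexed by $j\in\N$, and this index is
usually omitted. We fix a nonprincipal ultrafilter on $\N$. The words
``almost all'', limits, and the symbols $O$ and $o$ refer to it. A sequence
is \emph{non-constant} if it takes no value for almost all $j$. It then
avoids any given finite set for almost all $j$.

Let $\Qs\subset\Omega$ be the ultrapowers of $\Q\subset\Qb$. Elements of
$\Omega$ are algebraically dependent over $\Qs$ exactly when, for almost all
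$j$, they satisfy a nontrivial polynomial relation over $\Q$ whose degree is
bounded independently of $j$. No condition is imposed on the height of this
relation.

Until the end of \S~\ref{sec:proofpowers}, we fix the following data:
\begin{itemize}
\item an irreducible curve $C\subset\Gm^r$ over $\Qb$ on which no monomial
$t^a$ with $a\ne0$ is constant;
\item a non-constant sequence $\xi$ of points of $C(\Qb)$ of bounded height.
\end{itemize}
By Northcott's theorem, the first coordinate $\xi_1$ is transcendental over
$\Qs$. We denote by $\F$ the algebraic closure of $\Qs(\xi_1)$ in $\Omega$.
It contains all the coordinates of $\xi$.

We now attach a direction in $\R^r$ to each of two algebraic relations
between monomials in $\xi$. Let $N_1,N_2$ be sequences of positive integers
tending to infinity, and let $I_1,I_2$ be nonempty sets with union
$\{3,\dots,s\}$. We assume that one of the following holds:
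\begin{itemize}
\item[(A)] $I_1=I_2$ and $N_1=N_2$;
\item[(B)] $I_1\cap I_2=\emptyset$, and $N_1/N_2$ tends to $0$ or to $\infty$.
\end{itemize}
Let $a_1,\dots,a_s$ be sequences in $\Z^r$ and put $\eta_i=\xi^{a_i}$. For
$b=1,2$, we assume that:
\begin{itemize}
\item $a_i=O(N_b)$ for $i\in I_b\cup\{b\}$;
\item the $\eta_i$ with $i\in I_b$ are algebraically independent over $\Qs$;
\item $\eta_b$ is algebraic over $\Qs(\eta_i:i\in I_b)$.
\end{itemize}
Let $P_b$ be the irreducible polynomial over $\Qs$, in the variables $X_i$
with $i\in I_b\cup\{b\}$, that vanishes at $\eta$.

For almost all $j$, $P_b$ is represented by a polynomial over $\Q$ with
fixed support, such that $P_b(\eta)=0$ and
$(\partial P_b/\partial X_b)(\eta)\neq0$. Hence there are unique series
$x_1,\dots,x_s\in\Qb[[z_3,\dots,z_s]]$ with
\[
x_i=\eta_i(1+z_i)\quad(i\ge3),\qquad x_b(0)=\eta_b,\quad P_b(x)=0\quad(b=1,2).
\]
For each such $j$, choose a real valuation $\ord$ on $\Qb(x_1,\dots,x_s)$,
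trivial on $\Qb$, for which $\ord(x_3),\dots,\ord(x_s)$ are linearly
independent over $\Q$. It is an algebraic extension of a monomial valuation,
and its residue field is $\Qb$. Since $P_b(x)=0$, we can choose two terms of
$P_b$ that have the same order at $x$. Let $\chi_b\in\Z^s$ be the difference
of their exponents. Then $\chi_{b,b}\ne0$, and $\chi_b$ is the same for
almost all $j$. We set
\[
\omega_b=\lim\frac1{N_b}\sum_{i=1}^s\chi_{b,i}\,a_i\in\R^r .
\]

\begin{theorem}\label{core}
For all choices as above, the vectors $\omega_1$ and $\omega_2$ are linearly
dependent over $\R$.
\end{theorem}

The following consequence is the statement that we apply to recurrences.

\begin{theorem}\label{powers}
Let $n,m$ be sequences of positive integers tending to infinity.
\begin{enumerate}
\item\label{p1} If $l=o(n)$ is a sequence of integers, then $\xi^n$ has
transcendence degree at least $r-1$ over $\F(\xi^l)$.
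\item\label{p2} Assume that $1,n,m$ are linearly independent over $\Q$ in
$\Qs$. If $P,P'$ are irreducible Laurent polynomials over $\F$ with
$P(\xi^n)=P'(\xi^m)=0$, then $S(P)=S(P')$, and this space has dimension one.
\end{enumerate}
\end{theorem}

The situation in \eqref{p2} does occur. Take for $\xi_1$ a root of unity of
order $n$, with $m=n^2$ and $P=P'=X_1-1$.

\begin{remark}
Common zeros of simple recurrences are unlikely intersections of a fixed
variety with algebraic subgroups of a torus, in the sense of the
Zilber--Pink conjecture. A related case of that conjecture, on points of a
curve with a power on the same curve, was studied by Bays and Habegger
\cite{BH}. Its abelian version over $\Qb$ is proved in the preprint
\cite{OAI}, and a proof for mixed Shimura varieties has been announced (see
the introduction of \cite{ZP}). We use none of these results. For
non-simple recurrences the indices also occur in the coefficients, so the
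variety moves with the subgroup. In the case of sparse polynomials, this
feature is treated in \cite{ASZ}.

The proof of Theorem~\ref{core} belongs to the method of Vojta and Faltings
\cite{Fa}, and the closest argument is that of \cite{OAI}. One finds there
the separation of the coordinates by size, the repetition of the smaller
coordinates in the larger factors, and the use of the product theorem with
varieties of bounded degree over fields of bounded degree. In place of the
arithmetic intersection theory and equidistribution used there, we compare
two direct estimates for the Mahler measure of one polynomial.
\end{remark}

\section{Proof of Theorem~\ref{core}}\label{sec:core}

Our zero estimate is the geometric part of Faltings' product theorem
\cite{Fa}. We use the following consequence of \cite[Theorem 1 and its
Corollary]{Ev}, where both the degree of the product variety and the degree
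of its field of definition are bounded.

\begin{theorem}\label{product}
Fix $q\ge2$ finite groups of variables and $\varepsilon>0$. There is a
constant $B$ with the following property. Let $A$ be a nonzero polynomial
over $\Q$ of degree at most $d_h$ in the $h$-th group, where the $d_h$ are
positive integers with $d_h/d_{h+1}\ge B$. Let $(p_1,\dots,p_q)$ be an
algebraic point at which all partial derivatives of $A$, of orders $i_h$ in
the respective groups with $\sum_h i_h/d_h\le\varepsilon$, vanish. Then some
$p_h$ is a zero of a nonzero polynomial over $\Q$ of degree at most $B$.
\end{theorem}

We also need three lemmas. The first gives the lower bound.

\begin{lemma}\label{lower}
Let $\omega_1,\omega_2\in\R^r$ be linearly independent. There is $c>0$ with
the following property. For $b=1,2$, let $N_b>0$, $c_b\in\C^\times$ and
$A_b\in\Z^r$ with $|A_b/N_b-\omega_b|\le c$. If a nonzero
$Q\in\Z[Y_1^{\pm1},Y_2^{\pm1}]$ vanishes at $(c_1t^{A_1},c_2t^{A_2})$ for
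all $t\in C$, then
\[
\log\M(Q)\ge cN_1N_2 .
\]
\end{lemma}

\begin{proof}
On the smooth projective model of $C$, the divisors of $t_1,\dots,t_r$ are
linearly independent. Hence the forms $\theta_b=\sum_l\omega_{b,l}\,dt_l/t_l$
are linearly independent over $\C$. Choose a smooth point of $C$ where they
do not vanish and $\theta_1/\theta_2\notin\R$, and a small coordinate disc
$\Delta$ around it.

On $\Delta$, write $c_bt^{A_b}=e^{N_b\psi_b}$ with $\psi_b$ holomorphic. If
$\Delta$ and $c$ are small enough, then $\psi_1',\psi_2'$ are uniformly
close to two fixed numbers with non-real quotient. So
$\Theta=(\operatorname{Re}\psi_1,\operatorname{Re}\psi_2)$ is a bi-Lipschitz
diffeomorphism from $\Delta$ onto an open subset of $\R^2$ containing a disc
of radius $\rho$. Moreover, $|e_1\psi_1'+e_2\psi_2'|\gg|e|$ for $e\in\R^2$.
Here $\rho>0$ and all implied constants depend only on $C,\omega_1,\omega_2$.

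Choose coprime integers $p,q$ such that the line $pN_1X_1+qN_2X_2=0$ passes
within $\rho/2$ of the centre of that disc. Its intersection with the disc
contains a segment $J$ of length $\rho/4$ at distance at least $\rho/4$ from
the origin. Let $H$ be the Euclidean norm of $(pN_1,qN_2)$. Choose integers
$p',q'$ with $pq'-p'q=\pm1$, and put $w=Y_1^pY_2^q$ and
$w'=Y_1^{p'}Y_2^{q'}$. We evaluate these monomials at $Y_b=e^{N_b\psi_b}$.
After possibly inverting $w'$, we have on the arc $\gamma=\Theta^{-1}(J)$
\[
|w|=1,\qquad \log|w'|=\frac{N_1N_2}{H}\,|\Theta|\ge\frac{\rho N_1N_2}{4H},
\qquad \int_\gamma|d\arg w|\gg H .
\]
Distinct points of $\gamma$ give distinct pairs $(w,w')$, because $\Theta$
is injective.

Now write $Q$ in the coordinates $w,w'$, which does not change its Mahler
measure. Its leading coefficient in $w'$ lies in $\Z[w^{\pm1}]$, so it has
Mahler measure at least $1$. Jensen's formula gives
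\[
\log\M(Q)\ge\frac1{2\pi}\int_0^{2\pi}\sum_{Q(e^{i\theta},w')=0}\log^+|w'|\,d\theta
\ge\frac1{2\pi}\int_\gamma\log|w'|\,|d\arg w|\gg N_1N_2 .\qedhere
\]
\end{proof}

The next lemma is the nonsingular case of Eisenstein's theorem. For a place
$v$ of a number field $E$, we write $n_v=[E_v:\Q_v]/[E:\Q]$.

\begin{lemma}\label{eisenstein}
Let $f\in E[[z_1,\dots,z_e]]$ satisfy $f(0)=1$ and $G(z,f)=0$, where
$G\in E[z,w]$ has degree at most $d$ and $(\partial G/\partial w)(0,1)\ne0$.
There are numbers $\rho_v\ge1$ with
\[
\sum_vn_v\log\rho_v\ll_{d,e}\h(G)+1
\]
such that the coefficients of $z^\kappa$ in $f$ and in $1/f$ have $v$-adic
absolute value at most $\rho_v^{|\kappa|}$, where $|\kappa|=\sum_i\kappa_i$.
\end{lemma}

\begin{proof}
The series $1/f$ satisfies the equation $w^dG(z,1/w)=0$, so it is enough to
treat $f$. The equation for $g=f-1$ can be written as
$g=\sum G_{\beta,i}z^\beta g^i$, with $2|\beta|+i\ge2$ in each term. By
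induction, the coefficient of $z^\kappa$ in $g$ is a polynomial in the
$G_{\beta,i}$, of degree at most $2|\kappa|-1$, with nonnegative integer
coefficients. The sum of these integers is at most $c^{|\kappa|}$ with
$c=c(d,e)\ge1$, by the analytic implicit function theorem applied with all
$G_{\beta,i}=1$. We take $\rho_v=\max(1,\max|G_{\beta,i}|_v)^2$, multiplied
by $c$ when $v$ is archimedean.
\end{proof}

\begin{lemma}\label{covolume}
Let $\cK\subset\Q^D$ be the space of rational zeros of a family of linear
forms with algebraic coefficients and height at most $H$. Then the logarithm
of the covolume of $\cK\cap\Z^D$ is at most
$(H+\log D)\operatorname{codim}\cK$.
\end{lemma}

\begin{proof}
The forms and their conjugates span a space defined over $\Q$, which is
therefore the annihilator of $\cK$. Choose a basis among them. The logarithm
of the covolume is the height of $\cK$, taken with Euclidean norms at the
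archimedean places. It equals the height of the annihilator, which is at
most the sum of the corresponding heights of the basis vectors
\cite[\S~2.8]{BG}.
\end{proof}

We turn to the theorem, and suppose that $\omega_1,\omega_2$ are linearly
independent. All assertions below are meant for almost all $j$. Implied
constants do not depend on $j$, nor on the parameters $\delta$ and $L$ of
Step~2.

\medskip\noindent\emph{Step 1: a polynomial of large Mahler measure.}
Since $\xi$ is non-constant, it is a smooth point of $C$ at which
$z_0=t_1/\xi_1-1$ is a local parameter. We regard $t_1,\dots,t_r$ as power
series in $z_0$, and we put
\[
y_i=x_i\,t^{-a_i}\in\Qb[[z_0,z_3,\dots,z_s]],\qquad i=1,\dots,s .
\]
These series have constant term $1$. They lie in a field of transcendence
degree $s-1$, so the prime ideal
$\mathfrak a=\{R\in\Q[Y_1,\dots,Y_s]: R(y)=0\}$ is nonzero.

The lattice $\Lambda=\{\chi\in\Z^s:\ord(x^\chi)=0\}$ has rank two, so it is
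the saturation of $\Z\chi_1+\Z\chi_2$. It contains a vector with nonzero
second coordinate. We may assume that $\chi_1,\chi_2$ is a basis of
$\Lambda$. Indeed, in case (B) these vectors have disjoint supports and we
replace them by their primitive parts, and in case (A) we replace them by
any basis. In both cases $\omega_1,\omega_2$ remain independent. Put
$A_b=\sum_i\chi_{b,i}a_i$, and let $c_b\in\Qb^\times$ be the residue of
$x^{\chi_b}$.

Let $R\in\mathfrak a$ be nonzero, with integer coefficients. As $t$ and $x$
are series in disjoint sets of variables, we have
\begin{equation}\label{translate}
R(x_1p^{-a_1},\dots,x_sp^{-a_s})=0\qquad\text{for all }p\in C(\Qb).
\end{equation}
The terms of $R$ of least order at $x$ correspond to a face of its Newton
polytope. Their sum has the form $Y^{\beta}Q(Y^{\chi_1},Y^{\chi_2})$, where
$Q$ is a nonzero Laurent polynomial over $\Z$. Dividing \eqref{translate} by
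$x^\beta$ and passing to the residue field, we get
\[
Q(c_1p^{-A_1},c_2p^{-A_2})=0\qquad\text{for all }p\in C(\Qb).
\]
After a monomial change of variables, a face polynomial is a leading
coefficient. Hence Jensen's formula gives the well-known inequality
$\M(R)\ge\M(Q)$ (see \cite{Sm}). By Lemma~\ref{lower},
\begin{equation}\label{large}
\log\M(R)\gg N_1N_2 .
\end{equation}

The exponents of $Q$ are not collinear. Otherwise a nontrivial monomial in
$t^{A_1},t^{A_2}$ would be constant on $C$, although $A_1,A_2$ are
independent. Thus $S(R)\supset\Lambda$, and so $R$ involves $Y_2$. This
holds for all nonzero $R\in\mathfrak a$, so $\mathfrak a$ has height one.
From now on, $R$ denotes a generator of $\mathfrak a$ with coprime integer
coefficients.

\medskip\noindent\emph{Step 2: the multiples of $R$.}
Fix $0<\delta<1/2$, and let $L$ be a large multiple of $N_1N_2$. Put
\[
L_0=L,\qquad L_i=L/N_b\quad(i\in I_b\cup\{b\}),\qquad \Pi=L_3\cdots L_s .
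\]
Let $\cP$ be the space of polynomials over $\Q$ of degree less than $L_i$ in
each $Y_i$, and let $\cK=\cP\cap\mathfrak a$. For fixed $j$ and
$L\to\infty$,
\begin{equation}\label{dimK}
\dim\cK=\prod_{i=1}^s(L_i-\deg_{Y_i}R)\sim\frac{L^2\Pi}{N_1N_2}.
\end{equation}

By Gauss's lemma, the polynomials $Y^\beta R$ lying in $\cP$ form a basis of
the lattice $\cK_\Z=\cK\cap\Z[Y]$. Order them lexicographically and apply
the Gram--Schmidt process. Each resulting vector is a product $UR$, where
$U$ has leading coefficient $1$. Its Euclidean norm is at least
$\M(UR)\ge\M(R)$. Therefore
\begin{equation}\label{covol}
\log\operatorname{covol}(\cK_\Z)\ge\dim\cK\cdot\log\M(R).
\end{equation}

If $Y^\beta\in\cP$, then $y^\beta=x^\beta t^a$ with $a=O(L)$. Since $C$ is a
fixed curve, these monomials $t^a$ span a $\Q$-vector space of dimension
$O(L)$. Let $\ell_b$ be the leading coefficient of $P_b$ in $X_b$. Division
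by $P_1$ and $P_2$ expresses $\ell_1(x)^{L_1}\ell_2(x)^{L_2}x^\beta$ as a
polynomial over $\Q$ of degree $O(1)$ in $x_1,x_2$, and of degree $O(L_i)$
in $x_i$ for $i\ge3$. So the $x^\beta$ span a space of dimension $O(\Pi)$,
and
\begin{equation}\label{codim}
\operatorname{codim}_\cP\cK\ll L\Pi .
\end{equation}

For $\kappa=(\kappa_0,\kappa_3,\dots,\kappa_s)$ and $T\in\cP$, let
$\lambda_\kappa(T)$ be the coefficient of $z^\kappa$ in $T(y)$. We call
$\kappa$ \emph{small} if $\sum_i\kappa_i/L_i\le\delta$.

\medskip\noindent\emph{Step 3: the forms $\lambda_\kappa$ with $\kappa$
small define $\cK$.}
These forms vanish on $\cK$. Conversely, suppose that they all vanish at
$T\in\cP$ and that $T(y)\neq0$. Consider the polynomial ring
$\mathcal O=\Q[t_1,x_3,\dots,x_s]$. We split its variables into groups: one
consists of $t_1$, and the others are the sets $\{x_i:i\in I_b\}$. There are
two groups in case (A) and three in case (B).

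Each $t_l^{\pm1}$ satisfies a fixed equation over $\Q[t_1]$, and $x_b$
satisfies $P_b=0$. Multiply $T(y)$ by the leading coefficients of these
equations, raised to exponents $O(L)$ and $L_b$ respectively. We obtain a
nonzero series $\Psi$ that is integral over $\mathcal O$, of bounded degree.
Let $A\in\mathcal O\setminus\{0\}$ be the constant term of its minimal
polynomial. It is a multiple of $\Psi$ in $\mathcal O[\Psi]$, so its
expansion contains no $z^\kappa$ with $\kappa$ small. Up to scaling the
variables, this is the Taylor expansion of $A$ at
$(\xi_1,\eta_3,\dots,\eta_s)$.

To bound the degrees of $A$, extend the degree in any one group of
variables, as the negative of a valuation, to an algebraic closure of the
fraction field of $\mathcal O$. Each conjugate of $t_l^{\pm1}$ or of $x_b$
has degree $O(1)$ in its own group and degree $0$ in the others. Up to sign,
$A$ is the product of the conjugates of $\Psi$. So there is an integer
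$c_0=O(1)$ such that $A$ has degree at most $c_0L$ in $t_1$, and at most
$c_0L_b$ in the group $I_b$.

When these bounds are arranged in decreasing order, their successive ratios
do not depend on $L$ and tend to infinity. We apply Theorem~\ref{product}
with $\varepsilon=\delta/c_0$. It shows that $\xi_1$, or one of the tuples
$(\eta_i)_{i\in I_b}$, satisfies a nontrivial relation over $\Q$ of degree
at most $B$, where $B$ is independent of $j$, $L$ and $T$. By algebraic
independence over $\Qs$, there is no such relation for almost all $j$. For
these $j$, the assertion of this step holds for every $L$.

\medskip\noindent\emph{Step 4: these forms have small height.}
A polynomial over $\Qs$ that vanishes at $\eta$, and whose support lies in
that of $P_b$, is a scalar multiple of $P_b$. The same is then true over
$\Q$ for almost all $j$. We have $\h(\eta_i)=O(N_b)$ for
$i\in I_b\cup\{b\}$, because $\h(\xi)$ is bounded. Lemma~\ref{covolume},
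applied to the evaluation at $\eta$, gives $\h(P_b)=O(N_b)$.

Thus Lemma~\ref{eisenstein} applies to the series $x_i/\eta_i$, for
$i\in I_b\cup\{b\}$, with equations of bounded degree and height $O(N_b)$.
These series involve only the variables $z_i$ with $i\in I_b$. The lemma
also applies to the series $t_l/\xi_l$ in $z_0$, with equations of bounded
degree and height. Indeed, the minimal equation of $t_l$ over $\Q[t_1]$ is
fixed, and its derivative in $t_l$ vanishes at only finitely many points of
$C$. We obtain numbers $\rho_{v,i}\ge1$, for $i=0,3,\dots,s$, with
\[
\sum_vn_v\log\rho_{v,i}\ll L/L_i ,
\]
such that the coefficient of $z^\kappa$ in any of these series, or in its
inverse, has $v$-adic absolute value at most $\prod_i\rho_{v,i}^{\kappa_i}$.

Since $\eta_i=\xi^{a_i}$, each $y^\beta$ with $Y^\beta\in\cP$ is a product
of $O(L)$ such series. So the same bound holds for its coefficients when $v$
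is finite. When $v$ is archimedean, each factor is majorized by
$\prod_i(1-\rho_{v,i}z_i)^{-1}$. Evaluating at $z_i=\delta/\rho_{v,i}$, we
see that the bound holds up to a factor
$\delta^{-|\kappa|}(1-\delta)^{-O(L)}$. If $\kappa$ is small, then
$|\kappa|\le\sum_i\kappa_iL/L_i\le\delta L$. Hence the nonzero forms
$\lambda_\kappa$ with $\kappa$ small satisfy
\begin{equation}\label{heightforms}
\h(\lambda_\kappa)\ll L\,\delta\log(1/\delta).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
By Step~3 and Lemma~\ref{covolume}, together with \eqref{covol},
\eqref{codim} and \eqref{heightforms},
\[
\dim\cK\cdot\log\M(R)\ll L\Pi\,\bigl(L\,\delta\log(1/\delta)+\log L\bigr).
\]
Fix $j$ and let $L\to\infty$. By \eqref{dimK}, we get
$\log\M(R)\ll\delta\log(1/\delta)\,N_1N_2$. For $\delta$ small enough, this
contradicts \eqref{large}. \qed

\section{Proof of Theorem~\ref{powers}}\label{sec:proofpowers}

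Suppose that \eqref{p1} fails. Choose a transcendence basis of
$\Qs(\xi,\xi^l)$ over $\Qs$ consisting of $\xi_1$ and some coordinates of
$\xi^l$. Complete it by coordinates of $\xi^n$ to a transcendence basis
$\eta_3,\dots,\eta_s$ of $\Qs(\xi,\xi^l,\xi^n)$. At least two coordinates of
$\xi^n$ are left out, say $\eta_1=\xi_p^n$ and $\eta_2=\xi_q^n$. We are in
case (A) with $N_1=N_2=n$. The exponents of $\xi_1$ and $\xi^l$ are $o(n)$,
so they do not contribute to $\omega_1,\omega_2$. Hence the $p$-th
coordinate of $\omega_1$ is nonzero and its $q$-th coordinate is zero, and
the reverse holds for $\omega_2$. This contradicts Theorem~\ref{core}.

We turn to \eqref{p2}. The spaces $S=S(P)$ and $S'=S(P')$ are nonzero. By
\eqref{p1} with $l=0$, the polynomials $P$ and $P'$ generate the ideals of
relations over $\F$ of $\xi^n$ and of $\xi^m$.

We first make an observation. Let $e_1,\dots,e_r$ be a basis of $\Z^r$ such
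that $S$ is not contained in $W=\R e_2+\cdots+\R e_r$. No nonzero multiple
of $P$ has its span in $W$. Therefore
\begin{equation}\label{basis}
\xi_1,\ \xi^{ne_2},\dots,\xi^{ne_r}
\end{equation}
are algebraically independent over $\Qs$, and $\xi^{ne_1}$ is algebraic over
them. Viewed as a relation for $\xi^n$ over $\Qs(\xi_1)$, its equation is
irreducible, and over $\F$ it is divisible by $P$. So it has span $S$. It
follows that any direction $\omega$ attached to this equation, at a scale
comparable to $n$, is a nonzero real multiple of a vector of $S\setminus W$.
The same applies to $\xi^m$ and $S'$.

Put $\lambda=\lim n/m\in[0,\infty]$ and
$d=\trdeg_\F\F(\xi^n,\xi^m)\le2r-2$. We distinguish three cases.

\medskip\noindent\emph{Case 1: $\lambda\in\{0,\infty\}$ or $d=2r-2$.}
Suppose that $\dim(S+S')\ge2$. By symmetry, we may assume that
$\dim S\ge\dim S'$. Apply the observation to $\xi^m$, with any suitable
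basis, and take the resulting equation as $P_2$. Choose a valuation on the
field generated by $x_2$ and the $r$ independent variables of this equation,
and then choose $\chi_2$. This determines the line $\R\omega_2$, which is
generated by a vector of $S'$.

We have $S\not\subset\R\omega_2$, since otherwise $S$ and $S'$ would be the
same line. So we can choose $e_1,\dots,e_r$ with $\omega_2\in W$ and
$S\not\subset W$. Take as $P_1$ the equation of $\xi^{ne_1}$ over the
elements \eqref{basis}.

If $\lambda\in\{0,\infty\}$, we are in case (B) with $N_1=n$ and $N_2=m$,
where each of $I_1,I_2$ has its own index for $\xi_1$. Otherwise $d=2r-2$.
Then $\xi_1$ and the other $2r-2$ chosen elements are algebraically
independent over $\Qs$, and we are in case (A) with $N_1=N_2=n$. In both
situations, we extend the valuation by giving rationally independent orders
to the new independent variables, and then we extend it to $x_1$. By the
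observation, $\omega_1\notin W$, whereas $0\ne\omega_2\in W$. This
contradicts Theorem~\ref{core}. Note that the independence of $1,n,m$ was
not used in this case.

\medskip\noindent\emph{Case 2: $\lambda$ is irrational and $d\le2r-3$.}
Choose a transcendence basis of $\Qs(\xi,\xi^n,\xi^m)$ over $\Qs$ consisting
of $\xi_1$ and some coordinates of $(\xi^n,\xi^m)$. Take three coordinates
that are left out. Form the three corresponding power series, and choose one
valuation on the field that they generate together with the independent
variables.

At the scale $m$, we obtain three directions $\lambda\sigma_i+\sigma_i'$,
where the vectors $(\sigma_i,\sigma_i')\in\Z^{2r}$ are linearly independent.
As $\lambda$ is irrational, these directions are linearly independent over
$\Q$. By case (A) of Theorem~\ref{core}, applied to each pair, they lie on
one real line. A coordinate that does not vanish on this line embeds their
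$\Q$-span into $\Q\lambda+\Q$. This is impossible, so this case does not
occur.

\medskip\noindent\emph{Case 3: $\lambda=p/q$ with positive integers $p,q$.}
Put $l=|qn-pm|$. Then $l=o(n)$, and $l\to\infty$ because $1,n,m$ are
independent. The field $\F(\xi^l,\xi^n)$ has transcendence degree at most
$d\le2r-2$ over $\F$. By \eqref{p1}, the coordinates of $\xi^l$ are then
algebraically dependent over $\F$. So $P''(\xi^l)=0$ for some irreducible
$P''$. Case~1, applied to the pairs $(l,n)$ and $(l,m)$, shows that
$S=S(P'')=S'$ is a line. \qed

\section{Proof of Theorems~\ref{two} and~\ref{one}}\label{sec:main}

We return to the notation of the introduction. For a nonzero recurrence $u$
with roots $\alpha_i$, we put $\mu_\p(u)=\min_i\ord_\p(\alpha_i)$. By the
Skolem--Mahler--Lech theorem, $u_n\ne0$ for large $n$.

\begin{lemma}\label{orders}
For each prime divisor $\p$, the sequence $\ord_\p(u_n)-n\mu_\p(u)$ is
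ultimately periodic.
\end{lemma}

\begin{proof}
Write $\mu=\mu_\p(u)$. Let $u'$ be the sum of the terms of $u$ whose root
has order $\mu$. The other terms have order at least $n(\mu+1)-O(1)$, so it
is enough to treat $u'$.

The completion of $K$ at $\p$ is a field of Laurent series $E((\pi))$. Let
$c_i\in E^\times$ be the leading coefficients of the roots of $u'$. By the
binomial formula, $\pi^{-n\mu}u'_n=\sum_{l\ge l_0}w_l(n)\pi^l$, where each
$w_l$ is a linear recurrence sequence over $E$ with roots among the $c_i$.
Choose $e\ge1$ such that the $c_i^e$ generate a torsion-free group. On each
residue class modulo $e$, there is a least $l$ for which $w_l$ is not
identically zero. By the Skolem--Mahler--Lech theorem, $w_l(n)\neq0$ for all
large $n$ in this class, and then $\ord_\p(u'_n)=n\mu+l$.
\end{proof}

Since $k$ is algebraically closed, $\Gamma/(\Gamma\cap k^\times)$ is
torsion-free. We choose a basis $\gamma_1,\dots,\gamma_q$ of
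$\Gamma\cap k^\times$ and complete it by $f_1,\dots,f_r$ to a basis of
$\Gamma$. This identifies $\cR$ with $K[\nu,w^{\pm1},X^{\pm1}]$, a
polynomial $F$ corresponding to the sequence $F_n=F(n,\gamma^n,f^n)$. Then
$S(F)$ is the span of $F$ as a Laurent polynomial in $X$.

We use the ultrafilter again. A non-constant sequence $\p$ of prime divisors
avoids the zeros and poles of any given function. So if it is a zero of
$u_n$, then it is a zero of $F_n$ for some fixed irreducible factor $F$ of
$u$. Both theorems will follow from the next lemma.

\begin{lemma}\label{constant}
Let $F,G\in\cR$ be irreducible, and let $n,m$ be sequences of positive
integers tending to infinity. Assume one of the following:
\begin{itemize}
\item[(a)] $n=m$, and $F,G$ are coprime;
\item[(b)] $1,n,m$ are linearly independent over $\Q$, and $S(F),S(G)$ are
not one and the same space of dimension at most $1$.
\end{itemize}
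Then no non-constant sequence $\p$ of prime divisors consists of common
zeros of $F_n$ and $G_m$.
\end{lemma}

\begin{proof}
Suppose that $\p$ is such a sequence.

\medskip\noindent\emph{Step 1: $k=\Qb$ and $V$ is a curve.}
Evaluation at $\p$ embeds $K$ into $\Omega$. Extend it to a homomorphism
\[
\iota_n\colon K[\nu,w^{\pm1}]\longrightarrow\Omega,\qquad
(\nu,w)\longmapsto(n,\gamma^n).
\]
The elements $n,\gamma_1^n,\dots,\gamma_q^n$ are algebraically independent
over $\Qb$, by the Skolem--Mahler--Lech theorem. They are algebraic over
$\Qs$, since their terms lie in a fixed number field. As $K$ has
transcendence degree one, the kernel of $\iota_n$ has height at most one, so
it is principal. If it is nonzero, then $\iota_n(K)$ is algebraic over
$\Qb(n,\gamma^n)$, and hence over $\Qs$.

If $S(F)=0$, then up to a unit $F$ lies in $K[\nu,w^{\pm1}]$ and generates
this kernel. If $S(F)\ne0$, then the coefficients of $F$ as a polynomial in
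$X$ have no common factor, so they do not all lie in the kernel. In that
case, we apply Theorem~\ref{AMZ} to a minimal vanishing subsum of the
nonzero terms of $F_n(\p)$, grouped by monomials in $X$. The coefficients
have height $O(\h(\p)+n)$. We get $\h(\p)\le O(\h(\p)/n)+O(1)$, so $\h(\p)$
is bounded. The same remarks apply to $G$ and $\iota_m$.

The spans of $F$ and $G$ are not both zero. In case (b) this is assumed, and
in case (a) both polynomials would otherwise generate the kernel of
$\iota_n$. So $r\ge1$ and $\h(\p)$ is bounded. Let $C\subset\Gm^r$ be the
closure of the image of $V$ under $f$, and let $\xi=f(\p)$. These data are
as in \S~\ref{sec:powers}. Since $\xi_1$ is transcendental over $\Qs$, the
maps $\iota_n$ and $\iota_m$ are injective. Hence both spans are nonzero,
and $\iota_n,\iota_m$ embed $K(\nu,w)$ into $\F$.

In case (a), the images of $F$ and $G$ in $\F[X^{\pm1}]$ are coprime and
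vanish at $\xi^n$. This contradicts Theorem~\ref{powers}\eqref{p1}. In case
(b), the points $\xi^n$ and $\xi^m$ are zeros of irreducible factors over
$\F$ of $\iota_n(F)$ and $\iota_m(G)$. These factors have spans $S(F)$ and
$S(G)$, which contradicts Theorem~\ref{powers}\eqref{p2}.

\medskip\noindent\emph{Step 2: $k=\Qb$ and $\dim V\ge2$.}
Fix a projective embedding of $V$. Let $B$ be the reduced divisor of the
zeros and poles of the $f_i$ and of the nonzero coefficients in $K$ of $F$
and $G$. Let $\cC$ be a general linear section of $V$ of dimension one. By
Bertini's theorem, it is a smooth irreducible curve in the smooth locus of
$V$. It meets every component of $B$ properly, and it misses the
intersection of any two of them. Hence restriction to $\cC$ is injective on
$\Gamma$, and it keeps $f_1,\dots,f_r$ multiplicatively independent modulo
constants.

Factor $F$ and $G$ into absolutely irreducible polynomials in $\nu,w,X$,
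over a finite extension of $K$. The factors of $F$ are conjugate, so they
have span $S(F)$, and likewise for $G$. By the Bertini--Noether theorem,
under specialization at the points of a dense open subset of $V$, these
factors keep their supports and stay absolutely irreducible, and coprime
ones stay coprime. We choose $\cC$ meeting this open set. Then every pair of
irreducible factors of $F|_\cC$ and $G|_\cC$ satisfies (a) or (b). We call a
section with all these properties \emph{good}. Good sections exist that miss
any given closed set of codimension two.

Let $\cC$ be good. For almost all $j$, the function $F_n|_\cC$ is nonzero
and $\p$ is not a component of $B$. Then $\p\cap\cC$ is finite and nonempty,
and its points outside $B$ are common zeros of $F_n|_\cC$ and $G_m|_\cC$. By
Step~1, every sequence of points of $\p\cap\cC$ is constant for almost all
$j$. Apply this to the last point of $\p\cap\cC$ in an enumeration of
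$\cC(\Qb)$. We find that $\p\cap\cC$ lies in a fixed finite set for almost
all $j$.

For a suitable constant $c$, the divisor
\[
D_n=\dv(F_n)-n\sum_\q\mu_\q(F)\,\q+cB
\]
is effective, and $\p\le D_n$. Each point of $\cC$ lies on at most one
component of $B$. So the coefficient of $D_n|_\cC$ at a fixed point $p$ is
$\ord_p(F_n|_\cC)-n\mu_p(F|_\cC)+O(1)$, which is bounded by
Lemma~\ref{orders}. Therefore $\deg\p=\p\cdot\cC$ is at most a fixed integer
$e$, for almost all $j$.

Let $\Sigma$ be the set of points of $V(\Qb)$ that lie on $\p$ for almost
all $j$. We have seen that $\Sigma$ meets every good section. Choose a
finite subset of $\Sigma$ such that every form of degree $e$ vanishing on it
vanishes on $\Sigma$. A variety of degree at most $e$ is cut out, as a set,
by forms of degree $e$. Hence $\Sigma\subset\p$ for almost all $j$. Since
$\p$ is non-constant, $\Sigma$ lies in the intersection of two distinct
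prime divisors. Some good section misses this intersection, which is a
contradiction.

\medskip\noindent\emph{Step 3: arbitrary $k$.}
The variety $V$, the elements of $\Gamma$ and the coefficients of $F,G$ come
from a normal projective variety $V_0$ over a finitely generated extension
$k_0\subset k$ of $\Qb$. We can view $V_0$ as the generic fibre of a
morphism from a normal projective variety $V'$ over $\Qb$.

A zero on $V$ of a nonzero function of $k_0(V_0)$ lies over a prime divisor
of $V_0$, and thus determines a zero on $V'$. This correspondence is
finite-to-one. So $\p$ gives a non-constant sequence of common zeros on
$V'$. Over $\Qb(V')$, the polynomials $F,G$ are still irreducible, and they
are coprime in case (a). Their spans modulo $\Qb^\times$ map onto their
spans modulo $k^\times$, so (b) is preserved as well. This contradicts
Steps~1 and~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
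Otherwise, there is a sequence of distinct prime divisors $\p$ that are
common zeros of $u_n$ and $v_n$, for a sequence of indices $n$ with
$u_nv_n\ne0$. A nonzero function has finitely many zeros, so $n\to\infty$.
Passing to irreducible factors, we contradict Lemma~\ref{constant}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gcd}]
Let $\p$ lie over $\mathbb A^d$. The terms $u_n,v_n$ are regular at $\p$, so
$\mu_\p(u)$ and $\mu_\p(v)$ are nonnegative by Lemma~\ref{orders}. By
assumption, one of them is zero. By the same lemma,
$\min(\ord_\p u_n,\ord_\p v_n)$ is ultimately periodic. By
Theorem~\ref{one}, only finitely many $\p$ have to be considered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Assume that $u$ and $v$ are not related. The pairs $(n,m)\in\N^2$ on any one
rational line contribute finitely many common zeros. For lines of positive
slope this is Theorem~\ref{one}, and on any other line one of the indices is
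bounded.

Enumerate the rational lines. If (1) fails, we can choose distinct common
zeros $\p_j$ of $u_{n_j}$ and $v_{m_j}$, with $(n_j,m_j)$ outside the first
$j$ lines. Then $1,n,m$ are linearly independent over $\Q$, and in
particular $n,m\to\infty$. Passing to irreducible factors, we contradict
Lemma~\ref{constant}(b). Thus (2) implies (1).

Assume now that $u$ and $v$ are related. Then $(F_{an+c})_n$ and
$(G_{bn+d})_n$ have a common irreducible factor $H$, for some irreducible
factors $F$ of $u$ and $G$ of $v$. The substitution
\[
(\nu,w,X)\longmapsto(a\nu+c,\gamma^cw^a,f^cX^a)
\]
defines a Galois covering, whose group multiplies the variables $w,X$ by
roots of unity. This group permutes the irreducible factors of
$(F_{an+c})_n$ transitively, so they all have span $S(F)$. Hence
$S(F)=S(H)=S(G)$, which proves the last assertion of the theorem.

By assumption, this common span is nonzero. So two roots of $H$ have a
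non-constant quotient, and the divisor $\sum_\q\mu_\q(H)\,\q$ has negative
degree. The degree of $\dv(H_n)-n\sum_\q\mu_\q(H)\,\q$ therefore tends to
infinity. By Lemma~\ref{orders}, the supports of these divisors do not lie
in a finite set. With finitely many exceptions, their components are common
zeros of $u_{an+c}$ and $v_{bn+d}$. Thus (1) fails.
\end{proof}

\section{On the multiple zeros of a recurrence}\label{sec:multiple}

Multiple roots of sparse polynomials were studied in \cite{ASZ}. March\'e
and Maurin \cite{MM} proved a finiteness theorem for the tangencies of a
curve in $\Gm^2$ with algebraic subgroups, that is, for multiple zeros of
binomials $f^ag^b-1$. Theorem~\ref{one} gives a result of this kind for
recurrences of any order.

\begin{theorem}\label{multiple}
Let $u\in\cR$ be squarefree. Then only finitely many prime divisors $\p$
satisfy $\ord_\p(u_n)\ge2$ for some $n$ with $u_n\ne0$.
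\end{theorem}

\begin{proof}
Theorem~\ref{one} deals with the common zeros of two distinct irreducible
factors, so we may assume that $u$ is irreducible. After multiplying by a
unit, we may also assume that $u_n=\sum_ia_i(n)\alpha_i^n$ with $\alpha_1=1$
and $a_1$ monic. If the roots and the coefficients of the $a_i$ all lie in
$k$, then the $u_n$ are constants and there is nothing to prove. Otherwise,
choose a $k$-derivation $\partial$ of $K$ that does not kill all of them.

As in \cite[\S~5]{ASZ}, we regard the exponent produced by differentiation
as a coefficient, and we compare supports. The sequence
\[
\partial u_n=\sum_i\Bigl((\partial a_i)(n)
+n\,a_i(n)\frac{\partial\alpha_i}{\alpha_i}\Bigr)\alpha_i^n
\]
is a recurrence $\partial u$. If it were zero, then comparing degrees in $n$
would give $\partial\alpha_i=0$, and then $\partial a_i=0$, for all $i$.
Hence $\partial u\neq0$.

Suppose that $\partial u=Hu$ with $H\in\cR$. The roots of $\partial u$ are
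among those of $u$, so a comparison of Newton polytopes gives $H\in K[\nu]$.
Then $\partial a_1=Ha_1$. As $a_1$ is monic, this forces $H=0$, which is
impossible. Thus $u$ and $\partial u$ are coprime.

The derivation $\partial$ preserves the local ring of all but finitely many
prime divisors. Apart from these, a multiple zero of $u_n$ is a zero of
$\partial u_n$, unless $n$ is one of the finitely many indices with
$\partial u_n=0$. The result now follows from Theorem~\ref{one}.
\end{proof}

\begin{remark}
Suppose in addition that the $u_n$ lie in $k[t]$, and that the roots of $u$
have no common zero over the affine line. By Theorem~\ref{multiple} and
Lemma~\ref{orders}, every nonzero $u_n$ is then the product of a squarefree
polynomial and a divisor of a fixed nonzero polynomial.
\end{remark}

\end{document}
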